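\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\vis}{\mathsf{vis}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\lcm}{lcm}

\title{Counting the Languages of One Letter\\ Nondeterministic Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number $G(n)$ of languages accepted by nondeterministic finite automata with $n$ states over a one letter alphabet. In 1997, Pomerance, Robson and Shallit proved that $G(n)\le O(n/\log n)^n$. The best lower bound, due to Domaratzki, Kisman and Shallit, has the form $2^{n+o(n)}$. This left open whether $G$ grows only exponentially. We prove that it does, and that the base exceeds two: $5^{n/2-2}\le G(n)\le C^n$ for an absolute constant $C$. The upper bound starts from the cycle trading argument with which Almagor et al.\ recently extended Chrobak's normal form to tropical weighted automata. That argument confines the irregular behaviour of an automaton to an initial segment of quadratic length. We show that the part of this segment between $Kn$ and $2Kn$ needs only $O(nK^{-1/3}\log^2K)$ further bits to describe. Finally, we show that almost all unary languages have linear nondeterministic automaticity.
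\end{abstract}

\section{Introduction}

A nondeterministic finite automaton (NFA) over a one letter alphabet is a directed graph with some initial and some accepting vertices. A word is determined by its length, so the language of such an automaton is a set of numbers: the lengths of the walks from an initial to an accepting vertex. The model describes powers of Boolean matrices, numerical semigroups, and the lengths of words in arbitrary regular languages. Its basic structure theorem is Chrobak's normal form~\cite{Chrobak,To}. Beyond a threshold $O(n^2)$, the language of an $n$-state automaton is a union of arithmetic progressions whose distinct differences sum to at most $n$.

The periodic part of the language can thus be written down with $O(n)$ bits. The part below the threshold is less well understood, and it can really have quadratic length. One way to measure how complicated it can be is to count. Let $G(n)$ be the number of languages accepted by unary NFAs with $n$ states. For the neighbouring models the order of the exponent is known. There are $\Theta(n2^n)$ languages of unary deterministic automata, and $2^{\Theta(n^2)}$ languages of NFAs over any fixed alphabet with at least two letters~\cite{DKS}.

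For unary NFAs, Pomerance, Robson and Shallit~\cite{PRS} proved the upper bound $O(n/\log n)^n$, and Domaratzki, Kisman and Shallit~\cite{DKS} proved the lower bound $2^{n+\Omega(\sqrt{n/\log n})}$. To our knowledge these are still the best bounds. They allow $\log G(n)$ to have any order between $n$ and $n\log n$.

\paragraph{Our contributions.}
We determine this order, and improve both bounds.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that $5^{n/2-2}\le G(n)\le C^n$ for all $n\ge1$.
\end{theorem}

Most of the work is in the upper bound. Its starting point is the argument used by Almagor, Jecker, Mazowiecki, Orlikowski, Purser and Sinclair-Banks~\cite{AJMOPS} to obtain a weighted Chrobak normal form. Suppose that a run meets a distinguished cycle of length $\ell$. Among any $\ell$ other cycles of the run, some have a total length divisible by $\ell$, and these can be traded for copies of the distinguished cycle. When no trade is left, the rest of the run has length $O(n^2)$. For counting, this gives $n$ progressions whose starting points cost $O(\log n)$ bits each.

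To remove the logarithm we examine the runs on which trading gets stuck. If such a run is much longer than $n$, then the states that it visits often must carry short cycles which generate a large subgroup modulo $\ell$. These cycles force many other lengths into the language. As a result, few late lengths can be accepted or rejected independently of each other. We turn this into a description of the lengths between $Kn$ and $2Kn$ whose cost decays polynomially in $K$, and sum over the powers of two.

The lower bound uses just two cycles. Since $\sqrt5>2.23$, it shows that unary NFAs accept exponentially more languages than deterministic automata of the same size. We do not determine the optimal base, and our constant $C$ is very large.

The bound in~\cite{PRS} was proved in order to show that, for almost every unary language, an NFA that is correct on the lengths up to $t$ needs $\Omega(t/\log t)$ states. Theorem~\ref{thm:main} improves this to the optimal order $\Omega(t)$. We also give a short direct proof of the explicit bound $t/4$.

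\paragraph{Related work.}
As noted in~\cite{AJMOPS}, cycle replacement goes back to Rackoff~\cite{Rackoff}, Chrobak~\cite{Chrobak} and To~\cite{To}. In the weighted setting the distinguished cycles have minimal average weight. Here they are obtained by repeatedly deleting a shortest cycle, following~\cite{PRS}.

We use three tools from other areas. The first is the disambiguation of partial concept classes by Alon, Hanneke, Holzman and Moran~\cite{AHHM}, which converts a bound on independence into a short description. The other two are Ap\'ery sets~\cite{Apery} and Kneser's addition theorem~\cite{Nathanson}. Combining two cycles of coprime lengths, as our lower bound does, is a standard way to build small NFAs for cofinite languages; see for example~\cite{GMSXZ}.

\section{Preliminaries}

We write $\NN=\{0,1,\dots\}$ and $\ZZ_\ell=\ZZ/\ell\ZZ$. Intervals may have real endpoints but contain only integers, and $\log$ is to base two. For sets $X,Y$ of numbers or residues, $X+Y$ is their sumset and $wX$ is the set of sums of exactly $w$ elements of $X$, with repetitions allowed. We write $\gen X$ for the set of all finite sums, including $0$. All implied constants are absolute, and $n$ is assumed to be sufficiently large where needed. We often use that, for real $0<d\le N$,
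\begin{equation}\label{eq:binom}
\text{a set of size at most $N$ has at most $(eN/d)^d$ subsets of size at most $d$.}
\end{equation}

\paragraph{Automata.}
A \emph{unary NFA} is a tuple $\cA=(Q,Q_0,\Delta,F)$ with states $Q=\{1,\dots,n\}$, initial states $Q_0\subseteq Q$, transitions $\Delta\subseteq Q\times Q$ and accepting states $F\subseteq Q$. Smaller automata can be padded with isolated states.

\begin{remark}
The papers~\cite{DKS,PRS} allow only one initial state. Passing to that convention costs one extra state, so it changes the bounds of Theorem~\ref{thm:main} by at most a constant factor.
\end{remark}

\paragraph{Runs.}
A \emph{run} $\pi$ of length $\len(\pi)=m$ is a sequence of $m+1$ states in which consecutive states are joined by transitions. It is \emph{accepting} if it leads from $Q_0$ to $F$. The language $L(\cA)\subseteq\NN$ is the set of lengths of accepting runs. A \emph{cycle at $v$} is a run of positive length from $v$ to $v$; it need not be simple. Two runs \emph{meet} if they share a state. We write $S_v$ for the set of lengths of cycles at $v$, and $U_v$ for the set of lengths of accepting runs that visit $v$. Note that $U_v+S_v\subseteq U_v\subseteq L(\cA)$.

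\paragraph{Loops.}
Let $\vis(\pi,v)$ be the number of visits of $\pi$ to $v$. The parts of $\pi$ between consecutive visits are its \emph{loops at $v$}. Deleting any family of these loops leaves a run with the same endpoints that still visits $v$.

\paragraph{Cyclic groups.}
We need three known facts. The first is the pigeonhole argument behind the trading step of~\cite{AJMOPS}.

\begin{lemma}\label{lem:groups}
Let $R\subseteq\ZZ_\ell$ generate the subgroup $H$.
\begin{enumerate}[(1)]
\item Every sequence of at least $|H|$ elements of $H$ has a nonempty subsequence with sum $0$.
\item There is a walk from $0$ with steps in $R$ that visits each element of $H$ exactly once.
\item If $0\in R$ and $h|R|\ge2\ell$, then $hR=H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), two of the prefix sums, counting the empty one, are equal.

For (2) use induction on $|R|$. Remove an element $r$, and let $H'$ be generated by the others. Traverse $H'$, take the step $r$, traverse the coset reached by a translate of the same walk, and continue through all cosets of $H'$ in $H$.

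For (3), let $J$ be the stabiliser of $hR$. Kneser's theorem~\cite[Chapter~4]{Nathanson} states that $|hR|\ge h|R+J|-(h-1)|J|$. If $R\not\subseteq J$, then $|R+J|\ge2|J|$. This gives $|hR|>h|R|/2\ge\ell$, which is impossible. Hence $H\subseteq J\subseteq hR\subseteq H$.
\end{proof}

\section{Trading Cycles in Unary NFAs}\label{sec:trading}

In this section we fix a unary NFA $\cA$ with $n$ states and put $L=L(\cA)$. We first recall how $L$ decomposes into progressions. We then classify the accepted lengths that do not lie on a progression which started much earlier.

\subsection{Distinguished Cycles and Lines}

Choose a shortest cycle, delete its states, and repeat until no cycle is left. We call the chosen cycles \emph{distinguished}. They are simple and pairwise disjoint. Let $P$ be the set of their lengths, so that $\sum_{\ell\in P}\ell\le n$. For a run $\pi$, let $P(\pi)$ be the set of lengths of the distinguished cycles that it meets. If $\pi$ is accepting, then $\len(\pi)+\gen{P(\pi)}\subseteq L$.

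\begin{claim}\label{clm:meet}
Every cycle of length $a$ meets a distinguished cycle of length at most $a$.
\end{claim}

\begin{proof}
The cycle meets some distinguished cycle, because no cycle survives the deletions. It was still intact when the first such cycle was chosen as a shortest one.
\end{proof}

A \emph{line} is a pair $(\ell,r)$ with $\ell\in P$ and $r\in\ZZ_\ell$. There are at most $n$ lines. A number $m$ \emph{lies on} the line if $m\equiv r\pmod\ell$. The \emph{threshold} $\theta(\ell,r)$ is the least length of an accepting run $\pi$ with $\ell\in P(\pi)$ and $\len(\pi)\equiv r\pmod\ell$, or $\infty$ if there is no such run. All numbers on the line from its threshold onwards belong to $L$. Conversely, by Claim~\ref{clm:meet}, every $m\in L$ with $m\ge n$ lies on a line with threshold at most $m$.

\begin{claim}\label{clm:threshold}
Every finite threshold is less than $2n^2$.
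\end{claim}

\begin{proof}
Take a run that attains $\theta(\ell,r)$. At each position record the state, the length so far modulo $\ell$, and whether a distinguished cycle of length $\ell$ has been met. If two records were equal, we could cut out the part between them. So there are at most $2n\ell$ positions.
\end{proof}

\subsection{Four Kinds of Accepted Lengths}

A \emph{scale} is a number $T=Kn$, where $K\ge512$ is a power of two. Given a scale, we put
\[
\kappa=K^{1/3}\qquad\text{and}\qquad\Lambda=T/(4\kappa).
\]
For a state $v$ and a power of two $w\ge K/64$, let $A_{v,w}=S_v\cap[1,4T/w]$. The pair $(v,w)$ is \emph{good} if $A_{v,w}$ is nonempty and $\gcd(A_{v,w})\le4T/w^2$. It \emph{covers} the numbers in $U_v+wA_{v,w}$. Informally, $v$ has short cycles with no large common divisor, and a covered length is reached by using $w$ of them.

\begin{definition}
A number $m\in L\cap[T,2T)$ is
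\begin{itemize}
\item \emph{settled} if it lies on a line with threshold less than $T/2$;
\item \emph{wide} if $m+\gen\ell\subseteq L$ for at least $\kappa$ different $\ell\in P$;
\item \emph{planar} if there are $\ell,\ell'\in P$ with $\lcm(\ell,\ell')>\Lambda$ such that $m+i\ell+j\ell'\in L$ for all integers $i\ge-\Lambda/\ell$ and $j\ge-\Lambda/\ell'$;
\item \emph{deep} if the sum of $w$ over the good pairs $(v,w)$ that cover $m$ is at least $T/64$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:kinds}
For every scale $T$, every $m\in L\cap[T,2T)$ is settled, wide, planar or deep.
\end{lemma}

\begin{proof}
Let $\pi$ be a shortest accepting run with $m\in\len(\pi)+\gen{P(\pi)}$. If $|P(\pi)|\ge\kappa$, then $m$ is wide. Assume from now on that $|P(\pi)|<\kappa$.

\medskip\noindent\emph{Case 1: $\len(\pi)<T/4$.}
Among all ways of writing $m=\len(\pi)+\sum_{\ell\in P(\pi)}x_\ell\ell$ with $x_\ell\in\NN$, choose one in which the largest term of the sum is as large as possible. Let this term be $x_\ell\ell$. Every other term satisfies $x_{\ell'}\ell'<\lcm(\ell,\ell')$, since otherwise we could trade copies of $\ell'$ for copies of $\ell$.

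If some other term is at least $\Lambda$, then so is $x_\ell\ell$, and $m$ is planar. Otherwise $m-x_\ell\ell<T/4+\kappa\Lambda=T/2$. This number is the length of an accepting run that meets a distinguished cycle of length $\ell$, so $m$ is settled.

\medskip\noindent\emph{Case 2: $\len(\pi)\ge T/4$.}
We show that $m$ is deep. Call a state $v$ \emph{frequent} if $\vis(\pi,v)\ge K/8$. The other states occupy at most $T/8$ positions of $\pi$, so the frequent ones occupy at least $T/8$. For a frequent $v$, let $w$ be the power of two with $4w\le\vis(\pi,v)<8w$. Then $w\ge K/64\ge\kappa$, and these values $w$ sum to at least $T/64$. It suffices to prove that each such pair $(v,w)$ is good and covers $m$.

For each $\ell\in P(\pi)$, choose a position where $\pi$ meets a distinguished cycle of length $\ell$. Mark one loop at $v$ containing this position, if there is one. There are at least $4w-1$ loops at $v$. Fewer than $w$ are marked, and fewer than $w$ are longer than $2T/w$. So we can choose $w$ unmarked loops with lengths $a_1,\dots,a_w\le2T/w$.

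Deleting any of the chosen loops leaves $P(\pi)$ unchanged. In particular $m-(a_1+\dots+a_w)\in U_v$, so $(v,w)$ covers $m$.

By Claim~\ref{clm:meet}, the first chosen loop meets a distinguished cycle of length $\ell\le a_1$. Hence $\ell\in P(\pi)$ and $a_1+\ell\in A_{v,w}$. Therefore $g=\gcd(A_{v,w})$ divides $\ell$ and all the $a_i$. No nonempty subfamily of the $a_i$ has a sum divisible by $\ell$: deleting those loops, and making up the length with copies of $\ell$, would contradict the minimality of $\pi$. The $a_i$ lie in a subgroup of $\ZZ_\ell$ of order $\ell/g$, so Lemma~\ref{lem:groups}(1) gives $w<\ell/g$. Thus $g<2T/w^2$, and $(v,w)$ is good.
\end{proof}

\section{Describing a Language with Linearly Many Bits}

We now prove the upper bound of Theorem~\ref{thm:main}, by showing that $O(n)$ bits suffice to specify $L(\cA)$.

\paragraph{Proof overview.}
The description has three parts.
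\begin{enumerate}
\item With $o(n)$ bits we dispose of the very short cycles, and record a summary of the automaton called its profile.
\item With $O(n)$ bits we list the accepted lengths below $512n$, and the lines whose thresholds are below $512n$.
\item At each scale $T=Kn\le4n^2$ we describe the lines whose thresholds are about $T$ (Proposition~\ref{prop:lines}), the wide and planar lengths (Proposition~\ref{prop:wide}), and the deep lengths (Proposition~\ref{prop:deep}). Together these cost $O(nK^{-1/3}\log^2K)$ bits.
\end{enumerate}
In the last part we do not need to describe any set exactly. For example, it is enough to specify some subset of $L$ that contains all the deep lengths. We say that a set \emph{costs $b$ bits} if it can be chosen from a family of at most $2^b$ sets that depends only on $n$, the scale and the profile.

\subsection{Finding a Set Between Two Others}

Let $\cH$ be a family of pairs $(D,E)$ with $D\subseteq E\subseteq X$. We call $Z\subseteq X$ \emph{isolated} if for every $z\in Z$ there is a pair $(D,E)\in\cH$ with $z\in D$ and $E\cap Z=\{z\}$. The next lemma and its proof are from~\cite{AHHM}. We include the proof because we need the dependence on the ratio $N/d$.

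\begin{lemma}\label{lem:between}
Let $|X|\le N$ and $0<d\le N$, and suppose that every isolated set has size at most $d$. Then there is a family $\cM$ with $\log|\cM|\le d\log^2(eN/d)$ such that, for every $(D,E)\in\cH$, some $M\in\cM$ satisfies $D\subseteq M\subseteq E$.
\end{lemma}

\begin{proof}
Say that $\cH'\subseteq\cH$ \emph{shatters} $Z$ if for every $Z'\subseteq Z$ there is a pair $(D,E)\in\cH'$ with $Z'\subseteq D$ and $E\cap Z=Z'$. Let $s(\cH')$ be the number of shattered sets. It is positive when $\cH'$ is nonempty. Shattered sets are isolated, so by~\eqref{eq:binom} we have $\log s(\cH)\le d\lambda$, where $\lambda=\log(eN/d)\ge1$.

For $x\in X$, let $\cH'_+$ consist of the pairs in $\cH'$ with $x\in D$, and $\cH'_-$ of those with $x\notin E$. Neither subfamily shatters a set containing $x$. If both shatter $Z$, then $\cH'$ shatters both $Z$ and $Z\cup\{x\}$. Hence $s(\cH')\ge s(\cH'_+)+s(\cH'_-)$.

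Given $(D,E)\in\cH$, start with $\cH'=\cH$ and go through $X$ in a fixed order. Label $x$ with $+$ if $s(\cH'_+)\ge s(\cH'_-)$, and with $-$ otherwise. Call $x$ a \emph{mistake} if it gets $+$ although $x\notin E$, or gets $-$ although $x\in D$. On a mistake, flip the label and replace $\cH'$ by the subfamily corresponding to the new label. The set $M$ of elements finally labelled $+$ satisfies $D\subseteq M\subseteq E$, and it is determined by the set of mistakes.

The pair $(D,E)$ always stays in $\cH'$, and each mistake at least halves $s(\cH')$. So there are at most $d\lambda$ mistakes. If $d\lambda\le N$, then~\eqref{eq:binom} leaves at most $2^{d\lambda^2}$ possible sets of mistakes. Otherwise there are at most $2^N\le2^{d\lambda^2}$.
\end{proof}

\subsection{The Profile of an Automaton}\label{sec:profile}

\paragraph{Step 1: Removing short cycles.}
Consider the distinguished cycles of length at most $n^{1/3}$. Let $\cA'$ be obtained by making their states isolated, non-initial and non-accepting. By Claim~\ref{clm:meet}, all cycles of $\cA'$ are longer than $n^{1/3}$.

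The language $L(\cA)$ is the union of $L(\cA')$ and the progressions $\theta(\ell,r)+\gen\ell$ with $\ell\le n^{1/3}$ and finite threshold. There are at most $n^{2/3}$ pairs $(\ell,r)$ with $\ell\le n^{1/3}$. By Claim~\ref{clm:threshold}, these progressions can therefore be chosen in $2^{o(n)}$ ways. So for the rest of this section we only consider automata in which \emph{all cycles are longer than $n^{1/3}$}.

\paragraph{Step 2: Sampling states.}
For each line with $n\le\theta(\ell,r)<\infty$, fix a run $\pi_{\ell,r}$ that attains the threshold. Put $p=n^{-1/10}$.

\begin{claim}\label{clm:sample}
There is a set $V\subseteq Q$ with $|V|\le2pn$ such that each of these runs $\pi$ satisfies $\sum_{v\in V}\vis(\pi,v)\ge p\,\len(\pi)/2$.
\end{claim}

\begin{proof}
Put each state into $V$ independently with probability $p$. Then $|V|\le2pn$ with probability at least $1/2$. Let $\pi$ be one of the runs, and let $m\ge n$ be its length. It visits each state at most $mn^{-1/3}+1\le2mn^{-1/3}$ times, so $\sum_v\vis(\pi,v)^2\le4m^2n^{-1/3}$.

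By Hoeffding's inequality~\cite{Hoeffding}, a sum of independent variables with values in $[0,c_v]$ falls below its mean by $x$ with probability at most $\exp(-2x^2/\sum_vc_v^2)$. So the condition fails for $\pi$ with probability at most $\exp(-p^2n^{1/3}/8)=o(1/n)$. There are at most $n$ runs.
\end{proof}

\paragraph{Step 3: Recording cycle lengths.}
For $v\in V$, scan $S_v\cap[1,8n^2]$ in increasing order. Let $B_v$ consist of the first element, if there is one, and of every element at which the greatest common divisor of the elements seen so far drops. Then $|B_v|=O(\log n)$. For every $x\le8n^2$ and every $\ell$, the sets $B_v\cap[1,x]$ and $S_v\cap[1,x]$ generate the same subgroup of $\ZZ_\ell$.

The \emph{profile} of $\cA$ is the triple $(P,V,(B_v)_{v\in V})$, where we fix one choice of the distinguished cycles, the runs $\pi_{\ell,r}$ and the set $V$ for every automaton. Since $|P|\le\sqrt{2n}$ and $|V|\le2n^{9/10}$, there are $2^{o(n)}$ profiles.

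In the next three subsections we fix a profile and a scale $T=Kn\le4n^2$, and only consider automata with this profile. They all have the same lines.

\subsection{Lines with Late Thresholds}

\begin{proposition}\label{prop:lines}
There is a set of lines that costs $O(nK^{-1}\log^2K)$ bits, contains every line with threshold in $[T,2T)$, and contains only lines with threshold less than $4T$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:between} to the set of all lines. Each automaton gives a pair $(D,E)$, where $D$ consists of the lines with threshold in $[T,2T)$ and $E$ of those with threshold less than $4T$. Let $Z$ be isolated and fix $\ell\in P$. We show that $Z$ contains at most $12\ell/K$ lines of the form $(\ell,r)$. Then $|Z|\le12n/K$, and the lemma applies with $N=n$.

For $v\in V$, let $W_v$ be the largest integer $W\ge1$ such that $B_v\cap[1,2T/W]$ generates a subgroup of $\ZZ_\ell$ of order at least $W$. This number depends only on the profile, $\ell$ and $T$.

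\begin{claim}\label{clm:visits}
If $\theta(\ell,r)\in[T,2T)$, then $\vis(\pi_{\ell,r},v)\le3W_v$ for every $v\in V$.
\end{claim}

\begin{proof}
Choose a position where $\pi_{\ell,r}$ meets a distinguished cycle of length $\ell$. Mark one loop at $v$ containing it, if there is one. By the minimality of the run, no nonempty family of unmarked loops has a total length divisible by $\ell$.

At most $W_v$ loops are longer than $2T/(W_v+1)$. By the maximality of $W_v$, the lengths of the others lie in a subgroup of $\ZZ_\ell$ of order at most $W_v$. By Lemma~\ref{lem:groups}(1), at most $W_v-1$ of these are unmarked. So there are at most $2W_v$ loops, and at most $2W_v+1$ visits.
\end{proof}

For each $(\ell,r)\in Z$, take an automaton whose pair isolates this line. Let $V_r$ be the set of states in $V$ visited by the run $\pi_{\ell,r}$ of that automaton. Claims~\ref{clm:sample} and~\ref{clm:visits} give
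\begin{equation}\label{eq:heavy}
\sum_{v\in V_r}W_v\ge pT/6 .
\end{equation}

Next we show that each $v\in V$ belongs to $V_r$ for at most $\ell/W_v$ residues $r$. By Lemma~\ref{lem:groups}(2), there are numbers $0=s_1<\dots<s_{W_v}<2T$ that are distinct modulo $\ell$ and whose consecutive differences lie in $B_v$. In every automaton with our profile, $s_j-s_i\in S_v$ for $i<j$.

Suppose that $v\in V_r\cap V_{r'}$ and $r-s_i\equiv r'-s_j\pmod\ell$ with $i\le j$. In the automaton chosen for $(\ell,r)$ we can lengthen $\pi_{\ell,r}$ by $s_j-s_i$. So in that automaton $\theta(\ell,r')<4T$. Isolation gives $r'=r$, and then $i=j$. Thus the residues $r-s_i$, for $v\in V_r$ and $1\le i\le W_v$, are all distinct, which proves the bound.

Finally, sum~\eqref{eq:heavy} over the lines $(\ell,r)\in Z$. Each $v\in V$ contributes at most $\ell$ to the left side. So the number of these lines is at most $2pn\ell/(pT/6)=12\ell/K$.
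\end{proof}

\subsection{Wide and Planar Lengths}

\begin{proposition}\label{prop:wide}
There is a subset of $L(\cA)$ that costs $O(nK^{-1/3}\log^2K)$ bits and contains all wide and planar numbers in $[T,2T)$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:between} to $X=[T,2T)$. Each automaton gives the pair in which $D$ is its set of wide or planar numbers and $E=L(\cA)\cap X$. Let $Z$ be isolated. For each $z\in Z$ choose an automaton that isolates it, and classify $z$ according to that automaton.

A wide $z$ is the largest element of $Z$ on at least $\kappa$ lines. There are at most $n$ lines, so at most $n/\kappa$ elements of $Z$ are wide.

To a planar $z$ with parameters $\ell,\ell'$ we attach the box
\[
\{z+i\ell+j\ell' : i\in[0,\Lambda/\ell],\ j\in[0,\Lambda/\ell']\}\subseteq[T,3T).
\]
As $\lcm(\ell,\ell')>\Lambda$, different pairs $(i,j)$ give different numbers. So the box has at least $\Lambda^2/(\ell\ell')$ elements. Suppose that the boxes of $z$ and $z'$ have the same parameters and intersect. Then $z'=z+i\ell+j\ell'$ with $|i|\le\Lambda/\ell$ and $|j|\le\Lambda/\ell'$. The automaton chosen for $z$ therefore accepts $z'$, and so $z'=z$. Hence the number of planar elements of $Z$ is at most
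\[
\sum_{\ell,\ell'\in P}\frac{2T\ell\ell'}{\Lambda^2}\le\frac{2Tn^2}{\Lambda^2}=\frac{32\kappa^2n}{K}=\frac{32n}{\kappa}.
\]
The lemma applies with $N=T$ and $d=33n/\kappa$.
\end{proof}

\subsection{Deep Lengths}

A deep length depends on the actual lengths of the short cycles at some state, and the profile does not record these. The following lemma, which does not mention automata, shows that only a few of them matter.

\begin{lemma}\label{lem:deep}
For every integer $w\ge8$ and real $\alpha\ge w$, there is a family $\cM_{\alpha,w}$ of subsets of $\NN$, with $\log|\cM_{\alpha,w}|=O(\alpha w^{-1/3}\log w)$, that has the following property. Let $A\subseteq[1,\alpha]$ be nonempty with $\gcd(A)\le\alpha/w$, and let $U\subseteq\NN$ satisfy $U+A\subseteq U$. Then some $M\in\cM_{\alpha,w}$ satisfies
\[
(U+wA)\cap[0,\alpha w]\subseteq M\subseteq U .
\]
\end{lemma}

\begin{proof}
We find sets $Y\subseteq U$ and $A'\subseteq A$, both of size $O(\alpha w^{-1/3})$, such that $M=Y+\gen{A'}$ contains $(U+wA)\cap[0,\alpha w]$. The inclusion $M\subseteq U$ is automatic, and elements of $Y$ above $\alpha w$ can be dropped. By~\eqref{eq:binom}, the number of such pairs $(Y,A')$ is within the stated bound.

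Let $b=\min A$. If $b\le\alpha w^{-1/3}$, take $A'=\{b\}$ and let $Y$ contain the least element of $U$ in each residue class modulo $b$ that meets $U$. Then $M=U$.

Assume now that $b>\alpha w^{-1/3}$, and put $h=\lfloor w^{2/3}/3\rfloor\ge1$. For $\tau\ge0$ let $U^\tau=(U\cap[0,\tau])+\gen A$.

\begin{claim}\label{clm:window}
For every $\tau$ there are $Y\subseteq U$ and $A'\subseteq A$ of size $O(\alpha/h)$ such that $Y+\gen{A'}$ contains every $m\in U^\tau$ with $m\ge\tau+2h\alpha$.
\end{claim}

\begin{proof}
Call $u\in U^\tau$ \emph{minimal} if it is the least element of $U^\tau$ in its residue class modulo $b$. These elements form the Ap\'ery set of $U^\tau$, and there are at most $b$ of them. A minimal element is \emph{early} if it is at most $\tau+h\alpha$, and \emph{late} otherwise. Put $b$ into $A'$. Every $m$ as in the claim lies in $u+\gen b$ for some minimal $u$. We treat the two possibilities for $u$ separately.

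\medskip\noindent\emph{Early elements.}
The set $A$ generates a subgroup of $\ZZ_b$ of order $b/\gcd(A)>w^{2/3}\ge h$. Choosing elements one at a time, each enlarging the subgroup generated so far, we find $B\subseteq A$ with $|B|\le\lceil\log h\rceil$ that generates a subgroup of order at least $h$. Add $B$ to $A'$. As $\alpha\ge w$, we have $|B|=O(\alpha/h)$.

By Lemma~\ref{lem:groups}(2), each coset of this subgroup is traversed by a walk with steps in $B$. Cut these walks into blocks of at most $h$ consecutive residues, using at most $2b/h$ blocks in total. For each block that contains residues of early elements, put into $Y$ the early element $u_0$ whose residue comes first in the block.

If $u$ is early, then $m\equiv u\equiv u_0+s\pmod b$ for one of these $u_0$ and a sum $s$ of fewer than $h$ elements of $B$. Since $u_0+s\le\tau+2h\alpha\le m$, we obtain $m\in u_0+s+\gen b$.

\medskip\noindent\emph{Late elements.}
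Suppose that there is a late element. Let $A_0$ contain the least element of $A$ in each residue class modulo $b$ that meets $A$; in particular $b\in A_0$. Write any late $u$ as $y+a_1+\dots+a_k$ with $y\in U\cap[0,\tau]$ and $a_i\in A$. Then all $a_i$ lie in $A_0$, and all partial sums $y+a_1+\dots+a_i$ are minimal. Otherwise we could replace a summand or a partial sum by a smaller congruent one, contradicting the minimality of $u$.

We have $|A_0|<2b/h$. If not, Lemma~\ref{lem:groups}(3) would make $u-y$ congruent to a sum of $h$ elements of $A_0$. Then $U^\tau$ would contain an element congruent to $u$ and at most $\tau+h\alpha$, which is impossible for a late $u$. Add $A_0$ to $A'$.

One of the $h$ intervals $(\tau+i\alpha,\tau+(i+1)\alpha]$, for $0\le i<h$, contains at most $b/h$ minimal elements. Add these elements to $Y$. The partial sums of any late $u$ start at or below $\tau$, end above $\tau+h\alpha$, and increase in steps of at most $\alpha$. So one of them lies in the chosen interval, and $u\in Y+\gen{A_0}$.
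\end{proof}

Apply the claim to each multiple $\tau$ of $h\alpha$ with $0\le\tau\le\alpha w$, and take the unions of the resulting sets $Y$ and of the resulting sets $A'$. There are $O(w/h)$ values of $\tau$, so the unions have size $O(\alpha w/h^2)=O(\alpha w^{-1/3})$.

Now let $m=y+s\le\alpha w$ with $y\in U$ and $s\in wA$. Then $s\ge wb>3h\alpha$. If $\tau$ is the least multiple of $h\alpha$ with $\tau\ge y$, then $m\in U^\tau$ and $m\ge\tau+2h\alpha$. Hence $m\in Y+\gen{A'}$.
\end{proof}

We cannot afford to apply Lemma~\ref{lem:deep} at every state. However, each deep length is covered by many good pairs, so a sparse sample of the pairs covers almost all deep lengths.

\begin{proposition}\label{prop:deep}
There is a subset of $L(\cA)$ that costs $O(nK^{-1/3}\log^2K)$ bits and contains all deep numbers in $[T,2T)$.
\end{proposition}

\begin{proof}
Let $(v,w)$ be a good pair and put $\alpha=4T/w$. Then $w\ge8$ and $1\le\gcd(A_{v,w})\le\alpha/w$. So Lemma~\ref{lem:deep} applies to $A_{v,w}$ and $U_v$. It gives a set $M_{v,w}\subseteq L(\cA)$ that contains every number below $2T$ covered by $(v,w)$. To specify this set, we write $\log w$ in unary, followed by the index of the set in $\cM_{\alpha,w}$ as a string whose length is determined by $w$. As $w^2\le4T$, this takes $c(w)=O(Tw^{-4/3}\log w)$ bits. Such codes can be concatenated and uniquely decoded.

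Put $t=128\ln K$, and select each good pair $(v,w)$ independently with probability $\min\{1,tw/T\}$. The expected total length of the codes of the selected pairs is at most
\[
n\sum_{w}\frac{tw}{T}\,c(w)=O\Bigl(nt\sum_ww^{-1/3}\log w\Bigr)=O(nK^{-1/3}\log^2K),
\]
where $w$ ranges over the powers of two that are at least $K/64$.

By the definition of deep, a given deep number is covered by no selected pair with probability at most $e^{-t/64}=K^{-2}$. So the expected number of deep numbers that are missed is at most $T/K^2=n/K$.

By Markov's inequality, there is a selection for which both quantities are at most three times these bounds. Take the union of the sets $M_{v,w}$ for the selected pairs, together with the missed numbers. The latter form a subset of $[T,2T)$ of size at most $3n/K$. By~\eqref{eq:binom}, it costs $O(nK^{-1}\log K)$ further bits.
\end{proof}

\subsection{Proving the Upper Bound of Theorem~\ref{thm:main}}

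By Section~\ref{sec:profile}, it suffices to show that the automata with a fixed profile, and with all cycles longer than $n^{1/3}$, accept $2^{O(n)}$ languages. Let $T_0=512n$. For such an automaton, with language $L$, consider the following sets.
\begin{enumerate}[(i)]
\item The set $L\cap[0,T_0)$.
\item The numbers $m\ge T_0$ that lie on a line with threshold less than $T_0$.
\item For each scale $T\le4n^2$, the numbers $m\ge4T$ that lie on a line in the set given by Proposition~\ref{prop:lines}.
\item For each scale $T\le4n^2$, the sets given by Propositions~\ref{prop:wide} and~\ref{prop:deep}.
\end{enumerate}
All of them are contained in $L$. We check that they cover $L$.

Let $m\in L$ with $m\ge T_0$, and let $T$ be the scale with $m\in[T,2T)$. Suppose first that $m$ is settled, by a line with threshold $\theta<T/2$. If $\theta<T_0$, then $m$ is in~(ii). Otherwise $\theta\in[T',2T')$ for a scale $T'$. We have $T'\le T/4$ and, by Claim~\ref{clm:threshold}, $T'<2n^2$. So $m$ is in~(iii). Suppose next that $m$ is not settled. Since $m$ lies on a line with threshold less than $2n^2$, we have $T\le4n^2$. By Lemma~\ref{lem:kinds}, $m$ is in~(iv).

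The sets in~(i) and~(ii) cost at most $513n$ bits. Those in~(iii) and~(iv) cost
\[
\sum_{K=2^9,\,2^{10},\,\dots}O(nK^{-1/3}\log^2K)=O(n)
\]
bits in total. Hence $G(n)\le2^{O(n)}$. \qed

\section{Lower Bounds and Automaticity}

\subsection{Two Cycles Give More Than \boldmath$2^n$ Languages}

A union of disjoint cycles stores one bit per state. We gain by also allowing runs to pass from one cycle to another. The next proposition, with $a=\lfloor(n-1)/2\rfloor$, gives the lower bound of Theorem~\ref{thm:main}; for $n\le2$ that bound is trivial.

\begin{proposition}
For every $a\ge1$ we have $G(2a+1)\ge5^{a-1}$.
\end{proposition}

\begin{proof}
Choose $Z\subseteq[0,a-2]$, and then sets $X$ and $Y$ such that both $X$ and $Y-1$ are subsets of $[0,a-2]\setminus Z$. There are five options for each element of $[0,a-2]$, and so $5^{a-1}$ triples $(X,Y,Z)$.

The automaton has a cycle $c_0\to c_1\to\dots\to c_{a-1}\to c_0$, a cycle $d_a\to d_{a-1}\to\dots\to d_0\to d_a$, and a transition $c_z\to d_a$ for each $z\in Z$. The initial states are $c_0$ and the $d_y$ with $y\in Y$. The accepting states are $d_0$ and the $c_x$ with $x\in X$. Its language is
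\[
L=(X+\gen a)\ \cup\ (Y+\gen{a+1})\ \cup\ (Z+(a+1)+\gen{a,a+1}).
\]
We show that $L$ determines the triple. For $0\le p\le q<a$, put
\[
m_{p,q}=q+(q-p)a=p+(q-p)(a+1).
\]
This number lies in the first part of $L$ exactly when $q\in X$, and in the second exactly when $p\in Y$. For the third part, note that
\[
m_{p,q}-(z+a+1)=(z-p)\,a+(q-z-1)(a+1).
\]
Both coefficients have absolute value less than $a$. Every other integer representation in terms of $a$ and $a+1$ therefore has a negative coefficient. So $m_{p,q}$ lies in the third part exactly when $p\le z<q$ for some $z\in Z$.

Cut $[0,a-1]$ into segments, between $z$ and $z+1$ for each $z\in Z$. We have shown that $m_{p,q}\notin L$ if and only if $p$ and $q$ lie in the same segment, $p\notin Y$ and $q\notin X$. The first element of a segment is never in $Y$, and the last is never in $X$. Hence the segments are the maximal intervals $[p,q]$ with $m_{p,q}\notin L$, and this determines $Z$. For $i$ in a segment $[p,q]$, we have $i\in X$ exactly when $m_{p,i}\in L$, and $i\in Y$ exactly when $m_{i,q}\in L$.
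\end{proof}

\subsection{Almost All Languages Have Linear Automaticity}

The \emph{nondeterministic automaticity} $N_L(t)$ of $L\subseteq\NN$ is the least number of states of an NFA whose language agrees with $L$ on $[0,t]$. Clearly $N_L(t)\le t+1$. For a lower bound we only have to count initial segments of languages, which is much easier than counting whole languages.

\begin{proposition}
Let $L$ contain each number independently with probability $1/2$. With probability one, $N_L(t)>t/4$ for all sufficiently large $t$.
\end{proposition}

\begin{proof}
Let $n=\lfloor t/4\rfloor$, and consider the $n$-state automata with a given set $P$ of distinguished cycle lengths. Put $n'=n-\sum_{\ell\in P}\ell$. An accepting run that meets no distinguished cycle repeats no state, so its length is less than $n'$. Hence $L(\cA)\cap[0,t]$ is a union of final segments, possibly empty, of $n$ fixed sets. These are the lines restricted to $[0,t]$, and the singletons $\{0\},\dots,\{n'-1\}$.

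Add the final segments one at a time, and record how many new numbers each contributes. This count determines the new numbers, since they are the largest elements of the fixed set that are not yet present. The counts sum to at most $t+1$, so they can be chosen in at most $\binom{t+1+n}{n}$ ways.

There are $2^{o(t)}$ choices of $P$. The entropy bound for binomial coefficients gives $\binom{t+1+n}{n}\le2^{0.903t+o(t)}$. So $N_L(t)\le t/4$ has probability at most $2^{-0.09t}$ for large $t$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\section{Future Directions}

We have shown that $\log G(n)$ has order $n$. We do not know whether $G(n)^{1/n}$ converges, and there is no reason to expect $\sqrt5$ to be the right base. Since the cost of a scale decays with $K$, the base is governed, to any desired accuracy, by the lengths and thresholds below a constant multiple of $n$.

Our descriptions are not efficient, because Lemma~\ref{lem:between} ranges over all automata with a given profile. It would be interesting to find a representation of linear bit size that can be computed, and queried, in polynomial time. One can also return to the setting of~\cite{AJMOPS} and count the functions computed by unary tropical automata with $n$ states and small weights. There a trade must not increase the weight, so the distinguished cycles can no longer be chosen by length alone.

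\end{document}
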